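# Inapproximability of Counting Edge Colorings in Bipartite Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

For a $\Delta$-regular bipartite graph $H$, let $Z(H)$ be the number of proper edge colorings of $H$ with $\Delta$ colors. Equivalently, $Z(H)$ counts the ordered decompositions of $H$ into perfect matchings. Such a coloring always exists and is easy to find.

We prove that for every $\Delta\ge3$ it is NP-hard to approximate $Z(H)$ within a factor $e^{\eta n}$ on simple $n$-vertex graphs, where $\eta=\eta(\Delta)>0$. Unless NP = RP, these colorings also cannot be sampled almost uniformly in polynomial time. In particular, approximately counting the completions of a Latin rectangle is NP-hard even when only three rows are missing.

The reduction uses a first-order phase transition in a model of closed trails. It also shows that the circuit partition polynomial of a 4-regular graph is NP-hard to approximate at every real $\alpha>2$. This bound is sharp, since there is an FPRAS at $\alpha=2$.

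## 1 Introduction

A proper edge coloring gives different colors to any two edges with a common endpoint. We focus on a $\Delta$-regular bipartite graph $H$ and exactly $\Delta$ colors, and write $Z(H)$ for the number of colorings. Every color class is then a perfect matching. By Kőnig's theorem $Z(H)\geq 1$, and Schrijver [23] showed that $Z(H)\ge(\Delta!^2/\Delta^\Delta)^{n/2}$ when $H$ has $n$ vertices. The colorings of $K_{\Delta,\Delta}$ are the Latin squares of order $\Delta$. More generally, the completions of a Latin rectangle are the colorings of a regular bipartite graph.

A related sum is defined for a 4-regular multigraph $H$. A *transition* at a vertex groups its four half-edges into two pairs. Choosing a transition at every vertex splits the edges into closed trails, called *circuits*. The *circuit partition polynomial*, a form of the Martin polynomial [20], is

$$J(H;\alpha)=\sum_{\tau}\alpha^{\,\#\text{circuits of }\tau},\tag{1}$$

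where $\tau$ ranges over all choices of transitions. For a digraph $D$ with all in-degrees and out-degrees equal to 2, we define $j(D;\alpha)$ in the same way, allowing only transitions that pair incoming with outgoing half-edges.

Exact counting of edge colorings is well understood. Cai, Guo and Williams [8] proved #P-hardness for planar $\Delta$-regular multigraphs and any fixed number $q\ge\Delta\ge3$ of colors. Cai and Govorov [7] proved hardness for simple graphs. The present paper concerns approximation. As usual, an FPRAS is a randomized algorithm that returns an estimate within relative error $\epsilon$, with probability at least $3/4$, in time polynomial in the input size and $1/\epsilon$.

On non-bipartite graphs, even the existence of a $\Delta$-edge-coloring is NP-hard to decide [17]. On bipartite graphs this obstacle is absent, and several neighboring problems have an FPRAS. These include counting perfect matchings [19] and, by recent work, counting common bases of two matroids [22, 10]. Edge colorings can be sampled efficiently with $(2+o(1))\Delta$ colors [25], and with $\Delta+1$ colors on trees [11]. Hong and Miklós [18] constructed an irreducible Markov chain of small diameter on the edge colorings of a bipartite graph, with completions of Latin rectangles as a special case. To our knowledge it has remained open whether any efficient sampler or FPRAS exists for these colorings.

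Inapproximability is known for vertex colorings of triangle-free graphs [14] and of planar graphs [16]. Those results do not apply to line graphs of bipartite graphs.

**Our Results.** We settle the question for every degree. For $\Delta\le2$ the count is elementary: a 2-regular bipartite graph with $k$ components has $2^k$ colorings. All other degrees are hard.

**Theorem 1.** *For every $\Delta\ge3$ there is $\eta>0$ such that it is NP-hard to approximate $Z(H)$ within a factor $e^{\eta n}$ for simple $\Delta$-regular bipartite graphs $H$ on $n$ vertices.*

The same construction works for the sum (1) at non-integer points.

**Theorem 2.** *For every real $\alpha>2$ there is $\eta>0$ such that it is NP-hard to approximate $J(H;\alpha)$ within a factor $e^{\eta n}$ for 4-regular multigraphs $H$ on $n$ vertices. The same holds for $j(D;\alpha)$.*

The condition $\alpha>2$ cannot be relaxed to $\alpha\ge 2$ for $J$. Orienting each circuit in one of two ways shows that $J(H;2)$ is $2^n$ times the number of Eulerian orientations of $H$. Mihail and Winkler [21] gave an FPRAS for that number.

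For very large $\alpha$, one expects (1) to inherit hardness from maximizing the number of circuits, a problem studied by Caprara [9]. That approach discards the entropy of the transitions, which cannot be neglected at $\alpha=3$ or near $\alpha=2$.

In Appendix A we derive two consequences.

**Corollary 1.** *For every $\Delta\ge3$ there is $\eta>0$ such that it is NP-hard to approximate, within a factor $e^{\eta n}$, the number of ways to complete an $(n-\Delta)\times n$ Latin rectangle to a Latin square.*

**Corollary 2.** *Fix $\Delta\ge3$. Unless NP = RP, no algorithm samples a $\Delta$-edge-coloring of a simple $\Delta$-regular bipartite graph within total variation distance $\epsilon$ of uniform in time $\mathrm{poly}(n,1/\epsilon)$.*

We do not settle edge colorings with more than $\Delta$ colors, or the range $0<\alpha<2$.

**Proof Outline.** We follow the strategy that Cai, Chen, Guo and Lu [6] used for two-spin systems, which builds on [12, 24]. Each Boolean variable is represented by a large gadget with two phases. Each constraint is represented by so many external connections that it affects the exponent of the partition function. The key point of [6] is that no concentration theorem for the partition function is then needed. It suffices to have an explicit lower bound, together with a structural property of a random graph that fails only with very small probability. In [6] that property is expansion. Here it is the scarcity of short cycles.

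A four-vertex gadget turns edge colorings into circuit partitions with $\alpha=\Delta$. The link between these two problems is used in [8] for exact counting. We represent a variable by many small cycles, any two of which can be merged with a small weight. Up to a negligible error, this gadget behaves like a mean-field two-spin system. For $\alpha>2$ it can be tuned to have two phases of equal weight.

This transition is the one found in the mean-field random-cluster model [5] and the weighted interchange process [4]. Goldberg and Jerrum [15] used it to prove #BIS-hardness for the ferromagnetic Potts model. Our comparison with a two-spin system adapts the rank-two approximation of Bencs, Borbényi and Csikvári [2].

Merging cycles produces only ferromagnetic interactions, which do not encode MAX-CUT. The new ingredient is a *connector*, in which two circuits compete for one strand. At most one of them can close up and collect the factor $\alpha$. This creates an antiferromagnetic interaction between the phases of two gadgets.

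## 2 Proof of the Main Theorems

A *network* is a 4-regular multigraph with a nonnegative weight on every transition. We call its vertices *switches*. A *state* $\tau$ chooses a transition at each switch, and its weight $\mathrm{wt}(\tau)$ is the product of the chosen weights. For a network $\Gamma$, put

$$Z_\alpha(\Gamma)=\sum_\tau \mathrm{wt}(\tau)\,\alpha^{\,\#\text{circuits of }\tau}.$$

Every switch has a designated *straight* transition of weight 1. The total weight $w$ of its other transitions is its *strength*. We use two kinds of networks.

- In an *undirected* network, the other two transitions have weight $w/2$ each.
- In a *directed* network, each switch has two incoming and two outgoing edges. The transition that pairs the two incoming edges has weight 0. The remaining non-straight transition has weight $w$.

Thus $J$ corresponds to undirected networks with all strengths 2, and $j$ to directed networks with all strengths 1. We first observe that arbitrarily small strengths can be simulated.

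**Lemma 1.** *Fix $\alpha,w_1>0$ and define $w_k$ by $1+\alpha/w_k=(1+\alpha/w_1)^k$. In either kind of network, a switch of strength $w_k$ can be replaced by $k$ switches of strength $w_1$. This multiplies $Z_\alpha$ by a positive constant depending only on $\alpha,w_1,k$.*

*Proof.* Take two switches of strengths $w$ and $w'$. Join one straight pair of the first to one straight pair of the second by two edges, respecting directions if there are any. Four half-edges remain free.

If both switches are straight, the two new edges form a circuit. If at least one is straight, the two free half-edges of each switch are paired with each other. These cases have total weight $\alpha+w+w'$. The remaining cases have total weight $ww'$, which in the undirected case is split equally between the other two pairings.

So the two switches act as $\alpha+w+w'$ times a single switch of strength $w''=ww'/(\alpha+w+w')$. Since $1+\alpha/w''=(1+\alpha/w)(1+\alpha/w')$, induction on $k$ finishes the proof. □

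Let $\mathrm{MC}(G)$ be the size of a maximum cut of $G$. We use the following result of Berman and Karpinski [3] (see also [1]). There are constants $\xi_0<\xi_1$ such that, for 3-regular graphs $G$ on $n$ vertices, it is NP-hard to distinguish $\mathrm{MC}(G)\ge\xi_1n$ from $\mathrm{MC}(G)\le\xi_0n$.

The construction below has four parameters: strengths $w_0,w$ and positive integers $N,m$. Two strands are said to *touch* if they pass through a common switch of strength $w$ whose straight transition lets each continue along itself. Such switches are called *weak*. Their order along a strand is arbitrary.

**Construction of $\Gamma$ from a 3-regular graph $G=(V,E)$.**

(1) For each $i\in V$, create $N$ closed strands, called the *sites* of $i$. Every two sites of $i$ touch once.

(2) For each edge $ij\in E$, create $m$ *connectors*. A connector has two switches $u,u'$ of strength $w_0$, joined by three strands $P_0,P_i,P_j$. The strand $P_i$ touches each site of $i$ once, and $P_j$ touches each site of $j$ once. The fourth half-edge at $u$ is the *entry*, and the fourth half-edge at $u'$ is the *exit*. The straight transition at $u$ pairs the entry with $P_j$. The straight transition at $u'$ pairs the exit with $P_i$.

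(3) Arrange all $M=3nm/2$ connectors in a cyclic order. Join each exit to the next entry by a *main edge*.

In the directed case, orient each site cyclically, $P_i$ and $P_j$ from $u$ to $u'$, $P_0$ from $u'$ to $u$, and each main edge from exit to entry. Every switch then has two incoming and two outgoing edges.

The following key lemma is proved in Section 3.

**Lemma 2.** *Let $\alpha>2$, let $W$ be a set of positive reals with infimum 0, and fix one of the two kinds of networks. There are $w_0,w\in W$, integers $N,m$ and reals $b<b'$ such that, for every 3-regular graph $G$ on $n$ vertices,*

$$\mathrm{MC}(G)\le\xi_0n\ \Longrightarrow\ Z_\alpha(\Gamma)\le e^{bn},\qquad \mathrm{MC}(G)\ge\xi_1n\ \Longrightarrow\ Z_\alpha(\Gamma)\ge e^{b'n}.\tag{2}$$

The passage to edge colorings is proved in Section 4.

**Lemma 3.** *For every $\Delta\ge3$ there is a constant $C>0$ with the following property. Given a directed network $\Gamma$ with $k$ switches, all of strength $1/(\Delta-2)$, one can construct in polynomial time a simple $\Delta$-regular bipartite graph $H(\Gamma)$ on $(4+4\Delta^2)k$ vertices with*

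$$Z(H(\Gamma))=C^k\cdot Z_\Delta(\Gamma).$$

*Proof of Theorem 1.* Let $\alpha=\Delta$ and $w_1=1/(\Delta-2)$. Let $W=\{w_1,w_2,\dots\}$ be the set of strengths in Lemma 1. Its infimum is 0, so Lemma 2 applies to directed networks. It gives constants $w_0,w,N,m$ that depend only on $\Delta$.

Given $G$, construct $\Gamma$, replace its switches using Lemma 1, and apply Lemma 3. In polynomial time we obtain a simple $\Delta$-regular bipartite graph $H$ with $C_1n$ vertices and $Z(H)=C_2^{\,n}Z_\Delta(\Gamma)$. The constants $C_1,C_2>0$ do not depend on $G$.

By (2), the values of $Z(H)$ in the two cases are separated by a factor $e^{(b'-b)n}$. Take $\eta=(b'-b)/(3C_1)$. An estimate of $Z(H)$ within a factor $e^{\eta C_1n}$ then distinguishes the cases, by comparison with $\theta^n$ for a suitable fixed rational $\theta$. □

*Proof of Theorem 2.* For $J$, apply Lemmas 1 and 2 to undirected networks with $w_1=2$. For $j$, apply them to directed networks with $w_1=1$. In both cases we obtain an instance with $C_1n$ vertices and value $C_2^{\,n}Z_\alpha(\Gamma)$. The proof concludes as for Theorem 1. □

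## 3 Proof of Lemma 2

Let $\lambda=\alpha-1>1$, and put

$$c_0=\frac{2\lambda\ln\lambda}{\lambda-1}>2.$$

Fix $w_0\in W$ with $(1+w_0)^2<\lambda$. Two further constants, $\epsilon\in(0,1/2]$ and $c\in[c_0-1,c_0+1]$, will be chosen in Section 3.3. For small $w\in W$, set

$$N=\lceil c/w\rceil,\qquad m=\lfloor\epsilon N\rfloor.$$

Then $wN=c+O(1/N)$ and $M\le nN$. We also have $wN\le K$, where $K=c_0+2$. Asymptotic notation in Sections 3.1 and 3.2 refers to $w\to0$ with the other constants fixed, and it is uniform in $G$.

### 3.1 Counting the circuits

Draw a random state by choosing the transitions independently, each with probability proportional to its weight. If $\Lambda$ is the total weight of all states, then

$$Z_\alpha(\Gamma)=\Lambda\cdot\mathbf E\big[\alpha^{\#\text{circuits}}\big].$$

Call the transitions chosen at the switches $u,u'$ of all connectors the *frame*. Call a weak switch *active* if it is not straight, and let $A$ be the set of active switches. Each weak switch is active with probability at most $w$.

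First suppose $A=\emptyset$, and consider one connector. Its two transitions are determined by which strand is paired with the entry and which with the exit. If these strands differ, the trail from the entry runs through all three strands and leaves by the exit. If they coincide, the trail uses only that strand, and the other two close up into a *private circuit*.

Each of the private circuits $P_0\cup P_i$ and $P_0\cup P_j$ occurs with probability $p$, and $P_i\cup P_j$ occurs with probability $p'$, where

$$(p,p')=\frac{(w_0,\,0)}{(1+w_0)^2}\ \ \text{(directed)},\qquad (p,p')=\frac{(w_0/2,\ w_0^2/4)}{(1+w_0)^2}\ \ \text{(undirected)}.$$

By the choice of $w_0$, in both cases

$$\lambda p^2>p'.\tag{3}$$

So when $A=\emptyset$, the circuits are the sites, the private circuits, and one *main* circuit that contains every main edge. We call these the *rings* of the frame. Every weak switch lies between two distinct rings.

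For general $A$, the *ring graph* has the rings as vertices and the active switches as edges. Let $t$ be the number of its components that are trees and do not contain the main ring. Each such component forms exactly one circuit, because activating a switch between two distinct circuits merges them. Let $X$ be the number of all other circuits. Then

$$Z_\alpha(\Gamma)=\Lambda\cdot\mathbf E\big[\alpha^{t+X}\big].\tag{4}$$

We show that $X$ is negligible, even under this exponential weighting.

**Lemma 4.** *For every $\delta>0$ and all sufficiently small $w$, we have $\mathbf E[\alpha^{t+X}]\le e^{\delta nN}\,\mathbf E[\alpha^t]$.*

*Proof.* Define the *cell graph*, whose vertices (cells) are the sites and the connectors. Its edges (links) are the weak switches and the main edges. There are at most $2nN$ cells. Each cell meets at most $3N$ weak switches and at most two main edges. Two cells share at most one weak switch.

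A circuit traces a closed walk in the cell graph, moving to another cell whenever it passes an active switch or a main edge. Over all circuits, each active switch is traversed twice and each main edge once.

We claim that the links used by a circuit counted in $X$ contain a cycle. Suppose the links used by a circuit $Q$ form a forest. A closed walk in a forest traverses each link an even number of times. Hence $Q$ uses no main edge, and it contains all four half-edges at every active switch that it meets. It follows that $Q$ is the union of the rings in one component of the ring graph, and that this component avoids the main ring. Distinct non-main rings lie in distinct cells. So the component is isomorphic to the graph traced by $Q$, which is a tree. Thus $Q$ is counted in $t$, which proves the claim.

Fix an integer $g$, and take $w$ small enough that $M>g$. The main edges form a single cycle of length $M$, so every cycle of length at most $g$ in the cell graph contains a weak switch. Call such a cycle *short* if all its weak switches are active. Let $\nu$ be the largest number of short cycles no two of which share a weak switch.

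At most $(2|A|+M)/g$ circuits make more than $g$ link traversals. Each remaining circuit counted in $X$ yields a short cycle, and it shares active switches with at most $g$ other circuits. A greedy selection therefore gives

$$X\le\frac{2|A|+M}{g}+(g+1)\nu.\tag{5}$$

Let $\mu$ be the expected number of short cycles. To bound it, traverse a cycle so that its last link is a weak switch. There are at most $2nN$ starting cells. Each step except the last contributes a factor at most $3Nw+2$. The last link is then determined, and it contributes at most $w$. Hence

$$\mu\le2nN\cdot w\sum_{k=1}^{g}(3K+2)^{k-1}\le C_g\,n,$$

where $C_g$ does not depend on $N$.

Cycles with no common weak switch are short independently of each other. So $\Pr[\nu\ge k]\le\mu^k/k!$, as in the disjointness lemma of Erdős and Tetali [13]. Also, there are at most $3nN^2$ weak switches. For every $z\ge1$ we obtain

$$\mathbf E[z^\nu]\le e^{zC_gn},\qquad \mathbf E[z^{|A|}]\le e^{3K(z-1)nN}.$$

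For $\rho>1$, (5) and the Cauchy–Schwarz inequality now give

$$\ln\mathbf E[\alpha^{\rho X}]\le nN\left(\frac{\rho\ln\alpha}{g}+\frac{3K}{2}\big(\alpha^{4\rho/g}-1\big)\right)+\frac12\,\alpha^{2\rho(g+1)}C_g\,n.$$

Given $\rho$, choose $g$ large and then $w$ small, so that the right-hand side is at most $nN$.

Finally, apply Hölder's inequality. Since $0\le t\le2nN$,

$$\mathbf E[\alpha^{t+X}]\le\mathbf E\big[\alpha^{t\rho/(\rho-1)}\big]^{(\rho-1)/\rho}\,\mathbf E\big[\alpha^{\rho X}\big]^{1/\rho}\le(e\alpha^2)^{nN/\rho}\,\mathbf E[\alpha^t].$$

The lemma follows by taking $\rho$ large. □

### 3.2 A two-spin system

Given a frame, let $\sigma$ range over assignments of spins in $\{0,1\}$ to its rings, with the main ring fixed to 0. Let $|\sigma|$ be the number of rings with spin 1. Define

$$Z'=(1+w_0)^{2M}\ \mathbf E_{\text{frame}}\sum_\sigma\lambda^{|\sigma|}\prod_{\text{weak switches}}\Big(1+w\,[\sigma_x=\sigma_y=0]+\frac w\lambda\,[\sigma_x=\sigma_y=1]\Big).\tag{6}$$

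Here $x,y$ are the two rings at the switch, and $[\cdot]$ denotes an indicator.

**Lemma 5.** *As $w\to0$, we have $\ln Z_\alpha(\Gamma)=\ln Z'+o(nN)$.*

*Proof.* Expand the product in (6) as a sum over sets $A$ of weak switches. The term of $A$ carries a factor $w^{|A|}$ and forces $\sigma$ to be constant on each component of the ring graph.

After summing over $\sigma$, the component of the main ring contributes 1. Any other component with $k$ rings and $l$ active switches contributes $1+\lambda^{k-l}$. This equals $\alpha$ for a tree. Otherwise $l\geq k$, and the contribution lies in $[1,2]\subset[1,\alpha]$ because $\lambda>1$.

Every component that is not a tree contains a circuit counted in $X$. The product of the contributions therefore lies between $\alpha^t$ and $\alpha^{t+X}$, so

$$\Lambda\cdot\mathbf E[\alpha^t]\le Z'\le\Lambda\cdot\mathbf E[\alpha^{t+X}].$$

Now apply (4) and Lemma 4. □

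We next evaluate $Z'$ to exponential order. For $a,a'\in[0,1]$, let

$$h(a)=-a\ln a-(1-a)\ln(1-a),\qquad R(a)=\tfrac12\big((1-a)^2+a^2/\lambda\big),$$

$$U_c(a)=h(a)+a\ln\lambda+cR(a),\qquad \varphi_c(a)=\exp\big(c\,(a/\lambda+a-1)\big),$$

$$\psi_c(a,a')=c\,(2-a-a')+\ln\Big(1+\lambda p\big(\varphi_c(a)+\varphi_c(a')\big)+\lambda p'\varphi_c(a)\varphi_c(a')\Big).$$

For $\mathbf a\in[0,1]^V$, put

$$F(\mathbf a)=\sum_{i\in V}U_c(a_i)+\epsilon\sum_{ij\in E}\psi_c(a_i,a_j).$$

**Lemma 6.** *As $w\to0$, we have $\ln Z'=2M\ln(1+w_0)+N\max F+o(nN)$.*

*Proof.* Group the terms of (6) by the fraction $a_i$ of sites of $i$ with spin 1, for all $i\in V$. When $a_i=a$, the sites of $i$ and the switches between them contribute

$$\binom{N}{aN}\lambda^{aN}(1+w)^{\binom{(1-a)N}{2}}(1+w/\lambda)^{\binom{aN}{2}}=\exp\big(NU_c(a)+O(\ln N)\big).$$

Given the spins of the sites, the rest of (6) factors over the connectors. Consider a connector for the edge $ij$. If the ring containing $P_i$ has spin 0, the weak switches on $P_i$ contribute

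$$(1+w)^{(1-a_i)N}=e^{c(1-a_i)+O(1/N)}.$$

If that ring has spin 1, they contribute

$$(1+w/\lambda)^{a_iN}=e^{c(1-a_i)+O(1/N)}\,\varphi_c(a_i).$$

The same holds for $P_j$. Spin 1 is available only on a private circuit, where it carries an additional factor $\lambda$. Averaging over the frame, the connector contributes $\exp(\psi_c(a_i,a_j)+O(1/N))$.

There are $m=\epsilon N+O(1)$ connectors per edge. So, apart from the prefactor in (6), the group indexed by $\mathbf a$ has total weight $\exp(NF(\mathbf a)+O(n\ln N))$. There are $(N+1)^n$ groups. By uniform continuity of $U_c$ and $\psi_c$, the maximum of $F$ over this grid is within $o(n)$ of its maximum over $[0,1]^V$. □

### 3.3 The two phases

**Lemma 7.** *There are constants $\kappa,U^*,\psi^*$ and $\gamma>0$ with the following property. For every $\delta>0$ and all sufficiently small $\epsilon$, if $c=c_0+\kappa\epsilon$, then for every 3-regular $G$,*

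$$\Big|\max F-nU^*-\epsilon\big(|E|\,\psi^*+\gamma\,\mathrm{MC}(G)\big)\Big|\le\delta\epsilon n.$$

*Proof.* We begin with a single gadget at $c=c_0$. Write $a=(1+s)/2$ and $\lambda=e^{2\beta}$, where $\beta>0$. Then

$$R(a)=\tfrac18(1+1/\lambda)(1+s^2)-\tfrac14(1-1/\lambda)\,s.\tag{7}$$

The choice of $c_0$ cancels the term of $U_{c_0}$ that is linear in $s$, leaving

$$U_{c_0}(a)=h\Big(\frac{1+s}2\Big)+\frac{\beta\coth\beta}{2}\,s^2+\text{constant}.$$

Its derivative in $s$ is $(\beta\coth\beta)\,s-\operatorname{artanh}s$. On $(0,1)$ the function $(\operatorname{artanh}s)/s$ is strictly increasing, and it equals $\beta\coth\beta$ at $s=\tanh\beta$. So $U_{c_0}$ has exactly two maximizers, at $s=\pm\tanh\beta$. These are the two phases

$$a^+=1-1/\alpha,\qquad a^-=1/\alpha.$$

Let $U^*$ be the maximum value.

Next we examine the connectors. For $x,y>0$, the mixed derivative of $\ln(1+\lambda p(x+y)+\lambda p'xy)$ has the sign of $\lambda p'-\lambda^2p^2$, which is negative by (3). Since $\varphi_{c_0}$ is strictly increasing,

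$$\gamma:=\psi_{c_0}(a^+,a^-)-\tfrac12\psi_{c_0}(a^+,a^+)-\tfrac12\psi_{c_0}(a^-,a^-)>0.$$

The connectors may also favor one phase over the other. We cancel this bias through $\kappa$. Put

$$\psi(a,a')=\psi_{c_0}(a,a')+\frac\kappa3\big(R(a)+R(a')\big).$$

By (7), $R(a^+)\ne R(a^-)$. So we can choose $\kappa$ such that $\psi(a^+,a^+)=\psi(a^-,a^-)$. Call this common value $\psi^*$. Then $\psi(a^+,a^-)=\psi(a^-,a^+)=\psi^*+\gamma$.

We have $U_c=U_{c_0}+\kappa\epsilon R$, and $\psi_c=\psi_{c_0}+O(\epsilon)$ uniformly. Since $G$ is 3-regular,

$$F(\mathbf a)=F_0(\mathbf a)+O(\epsilon^2n),\qquad\text{where}\quad F_0(\mathbf a)=\sum_{i\in V}U_{c_0}(a_i)+\epsilon\sum_{ij\in E}\psi(a_i,a_j).\tag{8}$$

The maximum of $F_0$ over $\{a^+,a^-\}^V$ is exactly $nU^*+\epsilon(|E|\psi^*+\gamma\,\mathrm{MC}(G))$. It remains to show that other points do little better.

Choose $r>0$ such that $\psi$ changes by at most $\delta/3$ when each argument moves by at most $r$. Call $a$ *far* if its distance from $\{a^+,a^-\}$ exceeds $r$. By compactness there is $\zeta>0$ such that $U_{c_0}(a)\le U^*-\zeta$ for all far $a$. Take $\epsilon$ small enough that $6\epsilon\|\psi\|_\infty\le\zeta$.

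Given $\mathbf a$, round every coordinate to a nearest point of $\{a^+,a^-\}$. No vertex term of $F_0$ decreases. A far vertex gains at least $\zeta$, which covers any loss on its three edges. An edge with no far endpoint loses at most $\epsilon\delta/3$. The total loss is thus at most $\delta\epsilon n/2$. For small $\epsilon$ the error in (8) is also at most $\delta\epsilon n/2$, and the lemma follows. □

We can now finish the proof of Lemma 2. Let $\delta=\gamma(\xi_1-\xi_0)/5$. Choose $\epsilon\le1/2$ with $|\kappa|\epsilon\le1$, small enough for Lemma 7, and set $c=c_0+\kappa\epsilon$. Then choose $w\in W$ so small that $m\geq 1$ and the errors in Lemmas 5 and 6 sum to at most $\delta\epsilon nN$. For every 3-regular $G$,

$$\big|\ln Z_\alpha(\Gamma)-Bn-\gamma\epsilon N\cdot\mathrm{MC}(G)\big|\le2\delta\epsilon nN,$$

where $B=3m\ln(1+w_0)+NU^*+\tfrac32\epsilon N\psi^*$ does not depend on $G$. Hence (2) holds with

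$$b=B+\epsilon N(\gamma\xi_0+2\delta),\qquad b'=B+\epsilon N(\gamma\xi_1-2\delta).$$

Since $b'-b=\delta\epsilon N>0$, the lemma is proved. □

## 4 Proof of Lemma 3

Color the edges of $\Gamma$ with $\Delta$ colors, not necessarily properly. At a switch $v$, let $i_1,i_2$ be the incoming colors and $o_1,o_2$ the outgoing colors, indexed so that the straight transition pairs equal indices. Put

$$f_v=[i_1=o_1,\ i_2=o_2]+\frac1{\Delta-2}\,[i_1=o_2,\ i_2=o_1].$$

Expanding $\prod_vf_v$ selects a state and requires each of its circuits to be monochromatic. Therefore

$$Z_\Delta(\Gamma)=\sum_{\text{colorings of }E(\Gamma)}\ \prod_vf_v.\tag{9}$$

Replace each switch by two left vertices $\ell_1,\ell_2$ and two right vertices $r_1,r_2$. For $k=1,2$, join $\ell_k$ and $r_k$ by $\Delta-2$ parallel edges. Add the single edges $\ell_1r_2$ and $\ell_2r_1$. Attach the $k$th incoming edge to $r_k$ and the $k$th outgoing edge to $\ell_k$. Every edge of $\Gamma$ now joins a left vertex to a right vertex, so the result is a $\Delta$-regular bipartite multigraph.

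We count the proper colorings of this gadget with given $i_1,i_2,o_1,o_2$. Let $x$ and $y$ be the colors of $\ell_1r_2$ and $\ell_2r_1$. The parallel edges can be colored exactly when

$$\{o_1,x\}=\{i_1,y\}\quad\text{and}\quad\{o_2,y\}=\{i_2,x\}$$

hold as equalities of two-element sets. They can then be colored in $(\Delta-2)!^2$ ways. There are two cases.

- If $i_1\ne o_1$, then $x=i_1$ and $y=o_1$. The second equality holds exactly when $o_2=i_1$ and $i_2=o_1$.
- If $i_1=o_1$, then $x=y$. The second equality requires $i_2=o_2$, and $x$ can be any color outside $\{i_1,i_2\}$. This leaves $\Delta-2+[i_1=i_2]$ choices.

In both cases the number of extensions is $(\Delta-2)!^2(\Delta-2)\,f_v$.

To make the graph simple, replace every edge $\ell r$ by a new copy of $K_{\Delta,\Delta}$ with one edge $\ell'r'$ deleted, and add the edges $\ell r'$ and $\ell'r$. Each color class covers all $\Delta$ left vertices and all $\Delta$ right vertices of the copy. It therefore contains both added edges or neither. For each common color of these two edges, the copy has $L_\Delta/\Delta$ colorings, where $L_\Delta>0$ is the number of Latin squares of order $\Delta$.

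Each switch accounts for 4 vertices and $2\Delta$ edges of the multigraph, and hence for $4+4\Delta^2$ vertices of the simple graph $H(\Gamma)$. By (9), the lemma holds with

$$C=(\Delta-2)!^2\,(\Delta-2)\,(L_\Delta/\Delta)^{2\Delta}.\qquad\square$$

## A Latin Rectangles and Sampling

*Proof of Corollary 1.* Let $H$ be a simple $\Delta$-regular bipartite graph with $n$ vertices on each side. View the two sides as columns and symbols. The bipartite complement of $H$ is $(n-\Delta)$-regular, so we can split it into perfect matchings in polynomial time. These matchings are the rows of an $(n-\Delta)\times n$ Latin rectangle. A completion of the rectangle is exactly an ordered decomposition of $H$ into $\Delta$ perfect matchings. The claim follows from Theorem 1. □

*Proof of Corollary 2.* Pinning the color of an edge takes us outside the class of instances, so we reduce counting to sampling by removing switches instead.

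Let $\Gamma$ be as in Lemma 3. By Section 4, a uniform edge coloring of $H(\Gamma)$ induces a coloring of $E(\Gamma)$ with probability proportional to $\prod_vf_v$.

Pick a switch $v$. Let $\Gamma'$ and $\Gamma''$ be obtained by deleting $v$ and splicing its edges along the straight and the other allowed transition, respectively. A closed strand with no switch contributes a factor $\Delta$ and can be set aside. By (9),

$$\frac{Z_\Delta(\Gamma')}{Z_\Delta(\Gamma)}=\mathbf E\left[\frac{[i_1=o_1,\ i_2=o_2]}{f_v}\right],$$

and the random variable on the right lies in $[0,1]$.

Changing one transition changes the number of circuits by at most one, so $Z_\Delta(\Gamma'')\le\Delta\,Z_\Delta(\Gamma')$. Hence

$$Z_\Delta(\Gamma)=Z_\Delta(\Gamma')+\frac{Z_\Delta(\Gamma'')}{\Delta-2}\le4\,Z_\Delta(\Gamma').$$

The expectation is thus at least $1/4$. Polynomially many almost uniform samples therefore estimate it to any inverse-polynomial relative error.

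Removing the switches one at a time and multiplying the estimates gives an FPRAS for $Z_\Delta(\Gamma)$. By Lemmas 1 and 2, this would put NP in BPP, and hence give NP = RP. □
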